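\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mathfrak g}
\newcommand{\lMod}{\text{-}\mathrm{Mod}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Qgr}{Qgr}
\DeclareMathOperator{\Fdim}{Fdim}

\title{Path algebras and diagonal locally finite Lie algebras: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

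\begin{abstract}
Let $\g_\infty$ be $\mf{sl}(n^\infty)$, $\mf{sp}(n^\infty)$, or $\mf{so}(n^\infty)$. Hennig and Sierra described the representations of factors of $U(\g_\infty)$ by graded modules over path algebras of finite quivers, with locally simple representations corresponding to point modules. We give a short proof of their theorem from textbook facts about finite dimensional Lie algebras. It requires no classification of ideals, Littlewood--Richardson coefficients, or $K$-theory, and it applies to every nonzero proper ideal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The ground field $\FF$ is algebraically closed of characteristic $0$, and $n\geq 2$ is an integer.

The simplest example already shows why path algebras appear. Let $V_k=\FF^{n^k}$, so that $V_{k+1}=V_k^{\oplus n}$. The enveloping algebra of $\mf{sl}(n^\infty)=\bigcup\mf{sl}(V_k)$ maps onto the union of the matrix algebras $R_k=\End(V_k)$. Every $R_k$-module has the form $V_k\otimes M_k$ for a vector space $M_k$, and an $R_k$-linear map
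\[ V_k\otimes M_k\longrightarrow V_{k+1}\otimes M_{k+1}\]
consists of $n$ linear maps $M_k\to M_{k+1}$. A sequence of such modules and maps is therefore a graded module $M=\bigoplus M_k$ over the free algebra on $n$ generators. Its direct limit is a representation of $\mf{sl}(n^\infty)$, and this is locally simple if the $M_k$ are one-dimensional and the maps are nonzero.

In general a path algebra takes the place of the free algebra. For a finite quiver $Q$, let $\Qgr(\FF Q)$ be the category of graded modules over the path algebra, modulo sums of finite dimensional modules. Let $L(Q)$ be the Leavitt path algebra. A \emph{point module} is a cyclic graded $\FF Q$-module $M$ with $\dim M_k=1$ for $k\gg0$, or its image in $\Qgr(\FF Q)$. We prove:

\begin{theorem}\label{thm:main}
Let $\g_\infty$ be $\mf{sl}(n^\infty)$, $\mf{sp}(n^\infty)$, or $\mf{so}(n^\infty)$, and let $I$ be any nonzero proper two-sided ideal of $U(\g_\infty)$. There is a finite quiver $Q$ with the following properties.
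\begin{enumerate}
\item There are equivalences of categories $U(\g_\infty)/I\lMod\simeq\Qgr(\FF Q)\simeq\Gr(L(Q))$.
\item The first equivalence induces a bijection, on isomorphism classes, between locally simple modules annihilated by $I$ and point modules in $\Qgr(\FF Q)$.
\item The module corresponding to a point module $M$ has annihilator exactly $I$ if and only if, for $k\gg0$, the vertex supporting $M_k$ can be reached by a path from every vertex of $Q$.
\end{enumerate}
\end{theorem}

When $I$ is the annihilator of a locally simple module, parts (1) and (2) are the main theorem of Hennig and Sierra \cite[Theorem~1.2]{HS}, and $Q$ is their quiver. Their statement speaks of modules ``with annihilator $I$''. This has to be read as ``annihilated by $I$'', as it is in \cite[Section~8]{HS}; see Remark~\ref{rem:wording}. Part (3) determines when the annihilator equals $I$.

The proof in \cite{HS}, the only earlier one we know of, rests on several substantial results. The quiver is obtained from Penkov and Petukhov's theorem that nonzero ideals have locally finite codimension \cite{PP}, Zhilinskii's classification of coherent local systems \cite{Zh}, and the explicit branching laws of \cite{HTW,Hr}. The equivalences come from Elliott's classification of ultramatricial algebras \cite{El} and Smith's description of $\Qgr(\FF Q)$ \cite{S}. Locally simple modules must then be traced through these equivalences.

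Our proof uses none of those results. The main step is to apply a power of a single inner derivation to a nonzero element of $I$, and so obtain $e^d\in I$ for a nonzero nilpotent $e\in\g_\infty$. This one relation gives locally finite codimension and bounds all the highest weights that occur. It replaces both \cite{PP} and \cite{Zh}. We then show that the branching multiplicities stabilise, without computing them, and finish as in the example above. Besides basic highest weight theory and the universal property of a quotient category, we quote only the PBW and Jacobson--Morozov theorems and the classical determinantal character formulas \eqref{det}.

Several of the ideas have earlier sources. Our $e$ is an extremal element in the sense of \cite{CSUW}, and its construction makes explicit, for the minimal orbit, a density statement of Penkov and Petukhov \cite[Proposition~4.1]{PP}. The polynomials in Section~\ref{BRANCH} are the universal characters of \cite{KT,K}. The description of Leavitt modules by an isomorphism condition, and a direct limit model for the quotient functor, are in Ko\c{c} and \"Ozayd\i n \cite[Proposition~3.2 and Section~7]{KO}; see also \cite{AB}. The second equivalence in (1) is due to Smith \cite[Theorem~1.3]{S}.

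Part~\ref{PART1} (Sections~\ref{BACKGROUND}--\ref{QUIVER}) constructs the quiver. In Part~\ref{PART2} we prove Theorem~\ref{thm:main}(1) in Section~\ref{QGR}, and parts (2) and (3) in Section~\ref{POINTS}. The remarks are not used in the proof.

\part{Ideals and quivers}\label{PART1}

\section{Background}\label{BACKGROUND}

Put $V_1=\FF^n$ and $V_{k+1}=V_k^{\oplus n}$. In the orthogonal and symplectic cases, $V_1$ carries a nondegenerate symmetric or alternating form $(\ ,\ )$, and the direct sums are orthogonal. (In the symplectic case $n$ is even.) Let $\g_k$ be $\mf{sl}(V_k)$, $\mf{so}(V_k)$, or $\mf{sp}(V_k)$. The diagonal action embeds $\g_k$ in $\g_{k+1}$, and $\g_\infty=\bigcup\g_k$.

A $\g_\infty$-module is \emph{locally simple} if it is an increasing union of finite dimensional simple $\g_k$-submodules $X_k$. It is enough to have $X_k$ for $k\gg0$, since the earlier terms can then be chosen inside the later ones.

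A \emph{label} $\lambda$ is a partition in the cases $\mf{so}$ and $\mf{sp}$, and a pair of partitions $(\lambda^+,\lambda^-)$ in the case $\mf{sl}$. We write $|\lambda|$ for its total size. For $k\gg0$, let $V^k_\lambda$ be the simple $\g_k$-module whose highest weight in the standard coordinates is
\[(\lambda_1,\lambda_2,\dots,0),\qquad\text{respectively}\qquad(\lambda^+_1,\lambda^+_2,\dots,0,\dots,-\lambda^-_2,-\lambda^-_1).\]
For $\mf{sl}$, weights are taken modulo $(1,\dots,1)$. Finitely many distinct labels give pairwise nonisomorphic modules for $k\gg0$. We denote the column lengths of $\lambda$ (or of $\lambda^+$) by $c_1\geq\dots\geq c_p$, and those of $\lambda^-$ by $c'_1\geq\dots\geq c'_q$. For $\mf{so}$ and $\mf{sp}$ we put $q=0$.

\section{Branching laws}\label{BRANCH}

We need two qualitative facts about restriction from $\g_{k+1}$ to $\g_k$. The first is also observed in \cite[Section~3]{HS}.

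\begin{lemma}\label{lem:loop}
Let $\lambda$ be a label. For $k\gg0$, the $\g_k$-module $V^k_\lambda$ embeds in $V^{k+1}_\lambda$.
\end{lemma}

\begin{proof}
Choose linearly independent $b_1,\dots,b_{|\lambda|}\in V_k$, spanning a totally isotropic subspace if there is a form. For $\mf{sl}$, also choose linearly independent $b'_1,\dots,b'_{|\lambda|}\in V_k^*$ vanishing on all the $b_i$. The tensor
\[\bigotimes_{i=1}^p(b_1\wedge\dots\wedge b_{c_i})\otimes\bigotimes_{i=1}^q(b'_1\wedge\dots\wedge b'_{c'_i})\]
is a highest weight vector of weight $\lambda$ for a suitable Borel subalgebra, so it generates $V^k_\lambda$. Regard $V_k$ and $V_k^*$ as the first summands of $V_{k+1}$ and $V_{k+1}^*$. The conditions on the $b_i$ and $b_i'$ still hold, so over $\g_{k+1}$ the same tensor generates $V^{k+1}_\lambda$.
\end{proof}

For the second we recall the dual Jacobi--Trudi formulas \cite[\S24.2]{FH}. Let $N=\dim V_k$, and let $E_r$ be the character of $\bigwedge^rV_k$, which is zero unless $0\leq r\leq N$. Take a nonempty partition with column lengths $c_1\geq\dots\geq c_p$, where $c_1\leq N$ for $\mf{sl}$ and $c_1<N/2$ otherwise. The simple module with this highest weight has character
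\begin{equation}\label{det}
\det(E_{c_i-i+j}),\qquad \det(E_{c_i-i+j}-E_{c_i-i-j}),\qquad \tfrac12\det(E_{c_i-i+j}+E_{c_i-i-j+2})
\end{equation}
for $\mf{sl}$, $\mf{sp}$, and $\mf{so}$ respectively, where $1\leq i,j\leq p$.

\begin{proposition}\label{prop:stable}
Let $\Lambda$ be a finite set of labels. Suppose that for $k\gg0$ and all $\mu\in\Lambda$, the restriction of $V^{k+1}_\mu$ to $\g_k$ is a direct sum of modules $V^k_\lambda$ with $\lambda\in\Lambda$. Then the multiplicities are independent of $k$ for $k\gg0$.
\end{proposition}

\begin{proof}
Let $P$ be the polynomial ring over $\QQ$ in $x_1,x_2,\dots$ and, for $\mf{sl}$ only, $y_1,y_2,\dots$. Put $x_0=y_0=1$. Let $\ev_k$ be the ring homomorphism sending $x_r$ and $y_r$ to the characters of $\bigwedge^rV_k$ and $\bigwedge^rV_k^*$.

For each label $\lambda$ there is $s_\lambda\in P$ such that $\ev_k(s_\lambda)$ is the character of $V^k_\lambda$ for all $k\gg0$. For the empty label take $1$. Otherwise, for $\mf{sp}$ and $\mf{so}$, this is \eqref{det}. For $\mf{sl}$, adding $q$ to every coordinate of the highest weight gives the partition with columns $N-c'_q,\dots,N-c'_1,c_1,\dots,c_p$. Apply \eqref{det} to it, and use $\bigwedge^{N-r}V_k\cong\bigwedge^rV_k^*$ in the first $q$ rows. The resulting determinant does not involve $N$.

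Since $V_{k+1}=V_k^{\oplus n}$, the restriction of $\ev_{k+1}(f)$ to $\g_k$ is $\ev_k(\rho f)$, where $\rho$ is the endomorphism of $P$ given by
\[\rho(x_r)=\sum_{r_1+\dots+r_n=r}x_{r_1}\cdots x_{r_n},\]
and likewise for $y_r$. Choose $D$ so that the $s_\lambda$ and $\rho(s_\lambda)$, for $\lambda\in\Lambda$, involve only variables of index at most $D$. For $k\gg0$, the images of these variables under $\ev_k$ have distinct fundamental weights as their highest weights. Distinct monomials in them then have distinct highest weights, so they are algebraically independent. Hence for $k\gg0$,
\[V^{k+1}_\mu|_{\g_k}\cong\bigoplus_{\lambda\in\Lambda}(V^k_\lambda)^{\oplus a_{\lambda\mu}}\quad\Longleftrightarrow\quad\rho(s_\mu)=\sum_{\lambda\in\Lambda}a_{\lambda\mu}s_\lambda.\]
The condition on the right does not depend on $k$.
\end{proof}

\begin{remark}
The coefficients of $\log\sum x_rt^r$ (and of $\log\sum y_rt^r$) generate $P$, and $\rho$ multiplies each of them by $n$. So $\rho$ is diagonalisable, with powers of $n$ as its eigenvalues. The same holds for $(a_{\lambda\mu})$, which is the matrix of $\rho$ on the span of the $s_\lambda$. This confirms the conjecture of \cite[Section~10]{HS} that the ``Type II'' matrices are diagonalisable.
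\end{remark}

\section{A bound on highest weights}\label{BOUND}

Fix a nonzero proper ideal $I$ of $U(\g_\infty)$. Let $R=U(\g_\infty)/I$, and let $R_k$ be the image of $U(\g_k)$ in $R$. In this section we show that finitely many labels account for the simple $R_k$-modules for all large $k$. We write $\circ$ for composition of operators, to distinguish it from the product in $U(\g_\infty)$.

\begin{lemma}\label{lem:e}
Let $0\neq\xi\in\g_j^*$ and $\ell=2j+1$. There is $e\in\g_\ell$, of rank $1$ or $2$ on $V_\ell$, such that
\[e\circ e=0\qquad\text{and}\qquad e\circ x\circ e=\xi(x)e\quad\text{for all }x\in\g_j.\]
\end{lemma}

\begin{proof}
Write $V_\ell=V_j\otimes W$, where $\dim W=n^{j+1}\geq2\dim V_j$. Choose a subspace $Z\subseteq W$ with $\dim Z=\dim V_j$. For $\mf{so}$ and $\mf{sp}$, the space $W$ has a nondegenerate symmetric form; we take $Z$ totally isotropic, and choose a totally isotropic $Z'\subseteq W$ paired perfectly with $Z$.

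Let $v=\sum b_i\otimes z_i$, where $(b_i)$ and $(z_i)$ are bases of $V_j$ and $Z$. The map $x\mapsto xv$ is a bijection $\End(V_j)\to V_j\otimes Z$, and $\g_j$ does not contain the identity. So there is $\phi\in V_\ell^*$ with
\[\phi(v)=0,\qquad\phi(xv)=\xi(x)\quad\text{for }x\in\g_j.\]
For $\mf{sl}$, take $e(y)=\phi(y)v$.

In the other cases choose $w\in V_j\otimes Z'$ with $\phi(y)=(y,w)$ for all $y\in V_j\otimes Z$. Then $v$ and $w$ span a totally isotropic plane, and for $x\in\g_j$ we have
\[(xv,v)=(xw,w)=0,\qquad(xv,w)=\xi(x),\qquad(xw,v)=-(w,xv).\]
For $\mf{so}$, take $e(y)=(y,w)v-(y,v)w$. This element of $\g_\ell$ kills $v$ and $w$, and sends $xv$ to $\xi(x)v$ and $xw$ to $\xi(x)w$. For $\mf{sp}$, put $z=v+w$ and take $e(y)=\frac12(y,z)z$. This element of $\g_\ell$ kills $z$ and sends $xz$ to $\xi(x)z$. In each case the two identities follow.
\end{proof}

\begin{proposition}\label{prop:bound}
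There is an integer $d$ such that, for $k\gg0$, the algebra $R_k$ is finite dimensional and semisimple, and each simple $R_k$-module is $V^k_\lambda$ for a label with $|\lambda|<d$.
\end{proposition}

\begin{proof}
Choose $j$ and a nonzero $u\in I\cap U(\g_j)$. Let $d\geq1$ be its PBW degree and $\sigma\in S^d(\g_j)$ its leading term. Choose $\xi\in\g_j^*$ with $\sigma(\xi)\neq0$, and let $e\in\g_\ell$ be given by Lemma~\ref{lem:e}. For $x\in\g_j$ we have
\[(\ad e)^2x=-2\,e\circ x\circ e=-2\xi(x)e,\qquad(\ad e)^3x=0.\]
Apply $(\ad e)^{2d}$ to a product of at most $d$ elements of $\g_j$, using the Leibniz rule. A term can be nonzero only if there are exactly $d$ factors and each is differentiated twice. Therefore
\[(\ad e)^{2d}u=(-1)^d(2d)!\,\sigma(\xi)\,e^d,\]
and so $e^d\in I$.

Let $k\geq\ell$ and $N=n^k$. As $N\geq8$, the Lie algebra $\g_k$ is simple, so it has a basis of conjugates of $e$ under its adjoint group. This group preserves $I\cap U(\g_k)$, so the $d$th power of each basis element lies in $I$. By the PBW theorem $R_k$ is finite dimensional, and by complete reducibility it is semisimple.

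Extend $e$ to an $\mf{sl}_2$-triple $(e,h,f)$ in $\g_\ell$. Since $e\circ e=0$, the element $h$ acts on $V_k$, in a suitable standard basis, as
\[\operatorname{diag}(\underbrace{1,\dots,1}_{r},0,\dots,0,\underbrace{-1,\dots,-1}_{r}),\]
where $r$ is the rank of $e$ on $V_k$. Thus $n^{k-\ell}\leq r\leq2n^{k-\ell}\leq N/4$. Take $k$ large enough that $r\geq2d$, and let $\alpha$ be the highest weight of a simple $R_k$-module. Because $e^d$ kills this module, $\mf{sl}_2$-theory gives $\alpha(h)<d$.

For $\mf{so}$ and $\mf{sp}$ we have $\alpha(h)=\alpha_1+\dots+\alpha_r$. The coordinates lie in $\frac12\ZZ$, and $\alpha_1\geq\dots\geq\alpha_r\geq|\alpha_i|$ for $i>r$. Hence $\alpha_r=0$, and $\alpha$ is a partition of size $\alpha(h)<d$.

For $\mf{sl}$ we have $\alpha(h)=\sum_{i=1}^r(\alpha_i-\alpha_{N+1-i})$. The summands are nonincreasing nonnegative integers, so the last is zero. Subtracting a constant from all the coordinates, we may assume that $\alpha_r=\dots=\alpha_{N+1-r}=0$. Then $\alpha$ is the weight of a label of size $\alpha(h)<d$.
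\end{proof}

\section{The quiver of an ideal}\label{QUIVER}

The two preceding sections combine to give:

\begin{proposition}\label{prop:quiver}
There is a finite quiver $Q$, with vertex set $\Lambda$ and a loop at every vertex, such that for $k\gg0$,
\begin{equation}\label{tower}
R_k=\prod_{\lambda\in\Lambda}\End(V^k_\lambda),\qquad V^{k+1}_\mu=\bigoplus_{a:\,t(a)=\mu}\iota_a\bigl(V^k_{s(a)}\bigr).
\end{equation}
Here $s(a)$ and $t(a)$ are the source and target of an arrow $a$, and each $\iota_a=\iota_a^k$ is an embedding of $R_k$-modules.
\end{proposition}

\begin{proof}
Take $d$ as in Proposition~\ref{prop:bound}. For $k\gg0$, let $\Lambda_k$ be the set of labels with $|\lambda|<d$ for which $V^k_\lambda$ is an $R_k$-module. Since $R_k\subseteq R_{k+1}$, Lemma~\ref{lem:loop} gives $\Lambda_{k+1}\subseteq\Lambda_k$. These finite sets are therefore eventually equal to one set $\Lambda$, which indexes the simple $R_k$-modules. By Proposition~\ref{prop:stable}, the multiplicity of $V^k_\lambda$ in $V^{k+1}_\mu$ is eventually a constant $a_{\lambda\mu}$. Let $Q$ have $a_{\lambda\mu}$ arrows from $\lambda$ to $\mu$. Lemma~\ref{lem:loop} provides the loops.
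\end{proof}

\part{Category equivalences and point modules}\label{PART2}

From now on we discard finitely many terms and renumber, so that $R=\bigcup_{k\geq0}R_k$ and \eqref{tower} holds for all $k\geq0$. We also fix the embeddings $\iota_a$.

\section{Chains, quivers, and path algebras}\label{QGR}

Paths are composed from right to left and graded by length, and $e_\lambda$ is the trivial path at $\lambda$. We write $\Gr$ for the category of $\ZZ$-graded left modules. Let $\Fdim\subseteq\Gr(\FF Q)$ consist of the sums of finite dimensional modules, and let
\[\pi^*:\Gr(\FF Q)\to\Qgr(\FF Q)=\Gr(\FF Q)/\Fdim\]
be the quotient functor. As $Q$ is finite, $M\in\Fdim$ if and only if each element of $M$ is killed by all sufficiently long paths.

To give a graded $\FF Q$-module $M$ is to give vector spaces $e_\lambda M_k$ and arbitrary linear maps
\[\delta_{k,\lambda}:e_\lambda M_k\longrightarrow\bigoplus_{a:\,s(a)=\lambda}e_{t(a)}M_{k+1},\qquad m\mapsto(am)_a.\]
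Since $Q$ has no sinks, $L(Q)$ is obtained from $\FF Q$ by adjoining, for each arrow $a$, an element $a^*=e_{s(a)}a^*e_{t(a)}$ of degree $-1$, subject to
\[aa^*=e_{t(a)},\qquad ab^*=0\quad(a\neq b),\qquad\sum_{a:\,s(a)=\lambda}a^*a=e_\lambda.\]
These relations say exactly that $(m_a)_a\mapsto\sum a^*m_a$ is inverse to $\delta_{k,\lambda}$. So $\Gr(L(Q))$ is the full subcategory of $\Gr(\FF Q)$ on which every $\delta_{k,\lambda}$ is bijective.

A \emph{chain} is a sequence $X_0\to X_1\to\cdots$ in which $X_k$ is an $R_k$-module and $X_k\to X_{k+1}$ is $R_k$-linear. A morphism of chains is a compatible sequence of $R_k$-linear maps. The direct limit of a chain is an $R$-module. Conversely, an $R$-module $X$ gives the constant chain $X=X=\cdots$. These two constructions identify $R\lMod$ with the category of chains whose maps are all bijective.

To a graded $\FF Q$-module $M$ we attach the chain $C(M)$ with terms and maps
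\begin{equation}\label{chain}
C(M)_k=\bigoplus_{\lambda\in\Lambda}V^k_\lambda\otimes e_\lambda M_k,\qquad v\otimes m\longmapsto\sum_{a:\,s(a)=\lambda}\iota_a(v)\otimes am,
\end{equation}
where $k\geq0$, $v\in V^k_\lambda$, and $m\in e_\lambda M_k$.

\begin{lemma}\label{lem:chain}
The functor $C$ is an equivalence from graded $\FF Q$-modules that vanish in negative degrees to chains. The map $C(M)_k\to C(M)_{k+1}$ is bijective if and only if $\delta_{k,\lambda}$ is bijective for all $\lambda$.
\end{lemma}

\begin{proof}
By the first equation in \eqref{tower}, the functor $(Y_\lambda)\mapsto\bigoplus V^k_\lambda\otimes Y_\lambda$ is an equivalence from $\Lambda$-indexed families of vector spaces to $R_k$-modules. By the second, there is a natural isomorphism of $R_k$-modules
\[C(M)_{k+1}\cong\bigoplus_{\lambda\in\Lambda}V^k_\lambda\otimes\Bigl(\bigoplus_{a:\,s(a)=\lambda}e_{t(a)}M_{k+1}\Bigr).\]
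So every $R_k$-linear map $C(M)_k\to C(M)_{k+1}$ has the form $\bigoplus1\otimes\delta_{k,\lambda}$ for a unique family of linear maps $\delta_{k,\lambda}$. This is the map in \eqref{chain}, and both assertions follow.
\end{proof}

\begin{theorem}\label{thm:equiv}
The functor $T(M)=\varinjlim C(M)$ induces equivalences
\[\Qgr(\FF Q)\simeq R\lMod\qquad\text{and}\qquad\Gr(L(Q))\simeq R\lMod.\]
\end{theorem}

\begin{proof}
The functor $T$ is exact. Iterating \eqref{chain}, we see that the image of $v\otimes m$ in $C(M)_{k+r}$ is $\sum_p\iota_p(v)\otimes pm$. Here $p$ runs over the paths of length $r$ starting at $\lambda$, and $\iota_p$ is the composite of the embeddings along $p$. The $\iota_p$ map into distinct summands of a direct sum. So for $v\neq0$ the image vanishes exactly when every $pm$ does. It follows that $T(M)=0$ if and only if $M\in\Fdim$. In particular $T=\overline T\pi^*$ for a functor $\overline T$ on $\Qgr(\FF Q)$.

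For an $R$-module $X$, let $H(X)$ be the graded module that corresponds under Lemma~\ref{lem:chain} to the constant chain on $X$. Then $TH\cong\mathrm{id}$. The canonical map from $C(M)$ to the constant chain on its limit gives the second of the natural maps
\[M\longleftarrow M_{\geq0}\longrightarrow HT(M).\]
The functor $T$ takes both maps to isomorphisms, so their kernels and cokernels lie in $\Fdim$. Thus $\pi^*\cong\pi^*HT$, and by the universal property of $\pi^*$ the functor $\pi^*H$ is quasi-inverse to $\overline T$.

By Lemma~\ref{lem:chain}, $T$ also identifies $R\lMod$ with the category of nonnegatively graded modules for which $\delta_{k,\lambda}$ is bijective whenever $k\geq0$. Truncation $M\mapsto M_{\geq0}$ is an equivalence from $\Gr(L(Q))$ to this category. Indeed, the isomorphisms
\[e_\lambda M_k\cong\bigoplus_{a:\,s(a)=\lambda}e_{t(a)}M_{k+1}\qquad(k=-1,-2,\dots)\]
define an extension of each object to negative degrees, and determine a unique extension of each morphism.
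\end{proof}

This proves Theorem~\ref{thm:main}(1).

\section{Locally simple modules and point modules}\label{POINTS}

If $M$ is a point module, then for $k\gg0$ there is a unique vertex $\lambda_k$ with $M_k=e_{\lambda_k}M_k$. The next result gives the remaining parts of Theorem~\ref{thm:main}.

\begin{theorem}\label{thm:points}
\leavevmode
\begin{enumerate}
\item An $R$-module is locally simple if and only if it is isomorphic to $T(M)$ for a point module $M$.
\item For a point module $M$, the $R$-module $T(M)$ is faithful if and only if, for $k\gg0$, there is a path from every vertex to $\lambda_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $M$ be a point module. It is finitely generated, so for $k\gg0$ some arrow maps $M_k$ onto $M_{k+1}$. The terms $C(M)_k\cong V^k_{\lambda_k}$ are then simple, and the maps between them are nonzero, hence injective. So $T(M)$ is locally simple.

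Conversely, let $X=\bigcup X_k$ be a locally simple $R$-module. By Lemma~\ref{lem:chain}, the chain $X_0\subseteq X_1\subseteq\cdots$ is isomorphic to $C(M)$ for some $M=M_{\geq0}$. Since $X_k$ is simple, $\dim M_k=1$. Since the inclusions are nonzero, $M_0$ generates $M$. So $M$ is a point module with $T(M)\cong X$.

(2) The module $T(M)$ is the increasing union of the $V^l_{\lambda_l}$ for $l\gg0$. Hence $R_k$ acts faithfully on it if and only if every $V^k_\lambda$ occurs in $V^l_{\lambda_l}$ for $l\gg0$. By \eqref{tower}, this means that there is a path of length $l-k$ from every vertex to $\lambda_l$. The stated condition is therefore necessary. It is sufficient because, once $l-k\geq\#\Lambda$, a shortest path can be padded with loops to have length $l-k$.
\end{proof}

Since $\overline T$ is an equivalence, (1) gives the required bijection on isomorphism classes. The proof of Theorem~\ref{thm:main} is complete.

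We close by explaining why parts (2) and (3) of Theorem~\ref{thm:main} have to be separate statements.

\begin{remark}\label{rem:wording}
The adjoint module of $\mf{sl}(n^\infty)$ is locally simple. Its annihilator $I$ is nonzero, since it contains $e^3$ whenever $e\circ e=0$. As a $\g_k$-module, $\g_{k+1}\cong\g_k^{\oplus n^2}\oplus\FF^{\oplus(n^2-1)}$, so $I$ kills the trivial module. The trivial module therefore corresponds to a point module, although its annihilator is strictly larger than $I$.

No other finite quiver $Q'$ or equivalence $\Qgr(\FF Q')\simeq R\lMod$ avoids this. By \cite[Section~4]{S}, extension by zero from the quiver with sources and sinks repeatedly deleted induces an equivalence on $\Qgr$. It preserves point modules, so we may assume that $Q'$ has no sources or sinks. The spaces spanned by the paths of length $k$ ending at each vertex then define algebras $R'_k$ satisfying \eqref{tower} for $Q'$. The proofs of Theorems~\ref{thm:equiv} and~\ref{thm:points}(1) apply to $R'=\bigcup R'_k$. The resulting Morita equivalence between $R$ and $R'$ takes the trivial module to a simple module $Y$ with $R'/\Ann Y$ Morita equivalent to a field. As $R'$ is locally finite dimensional and $\FF$ is algebraically closed, $Y$ is finite dimensional. It is thus simple over $R'_k$ for $k\gg0$, and again comes from a point module.
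\end{remark}

\end{document}
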